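\documentclass[12pt]{amsart}
\usepackage{amssymb,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of parabolic well-posedness]{A short proof of
well-posedness for non-autonomous parabolic Cauchy problems with rough
initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
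We give a short proof of Hou's existence, uniqueness and representation
theorems for parabolic equations with bounded measurable complex
coefficients, initial data in $\dot H^{s,p}$ and sources in weighted tent
spaces. Existence and uniqueness both follow from one estimate for the
backward equation, in the whole range of exponents. Negative regularity is
reached through an elementary monotonicity formula for the energy. It replaces
Sneiberg's lemma and gives the explicit threshold
$s>-(\Lambda_0/\Lambda_1)^2$ in terms of the ellipticity constants. The proof
also covers Besov data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the
results of Hou \cite{H} on the Cauchy problem
\begin{equation}\label{e:CP}
\begin{cases}
\partial_tu-\Div(A(t,x)\nabla u)=f+\Div F
   &\text{in }\R^{1+n}_+:=(0,\infty)\times\R^n,\\
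u(t)\to u_0&\text{in the sense of distributions as }t\to0.
\end{cases}
\end{equation}
The complex matrix $A$ is measurable, and all that we ask of it is
\[
\Re\ip{A\xi}{\xi}\ge\Lambda_0|\xi|^2,\qquad
|\ip{A\xi}{\xi'}|\le\Lambda_1|\xi||\xi'|\qquad(\xi,\xi'\in\C^n)
\]
almost everywhere, with $\Lambda_0>0$. Solutions are sought with $\nabla u$ in
the tent space $T^p_{s/2}$.

The $L^2$-theory of \eqref{e:CP} is due to Lions, see \cite[Ch.~XVIII]{DL}.
Auscher, Monniaux and Portal \cite{AMP} and Zato\'n \cite{Z} treated data in
$L^p$ and $\mathrm{BMO}$, and Auscher and Portal \cite{AP} treated sources
$F\in T^p_0$. Portal and Veraar \cite{PV} asked what happens for data in the
Hardy--Sobolev spaces $\dot H^{s,p}$. Auscher and Hou \cite{AH2} answered this
for time-independent $A$, and Hou \cite{H} in general.

The proof in \cite{H} treats several ranges of $(s,p)$ separately. It uses the
singular integral theory of \cite{AH1}, atomic and molecular estimates,
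Sneiberg's lemma on a scale of solution spaces, an endpoint theorem from
\cite{AP}, complex interpolation and the autonomous theory of \cite{AH2}.
Uniqueness needs a further case analysis with traces in slice spaces. Auscher,
Hou, Lorist and Ros\'en \cite{AHLR} recently found a second route, which
reaches a wider scale of spaces than the one considered here. It combines a
general form domination theorem with mixed-norm off-diagonal estimates, and it
obtains these from Sneiberg extrapolation and local estimates for weak
solutions.

Our proof uses none of this machinery. It starts from the following
observation. If $v$ solves the backward equation and
$E(\tau)=\int_0^\tau\|\nabla v\|_2^2$, then testing the equation against
$v-v(\tau)$ shows that
\[
\boxed{\ \tau^{-\kappa}E(\tau)\ \text{is non-decreasing},\qquad
\kappa:=(\Lambda_0/\Lambda_1)^2\in(0,1].\ }
\]
H\"older's inequality combines this with two classical bounds into a single
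estimate for $v$ (Proposition~\ref{p:key}). Pairing $u$ with $v$ then gives a
pointwise majorant for $u$, and with it existence. The same pairing gives
uniqueness.

\subsection{Main results}
Let $\Gamma(t,\tau)$ be the propagators of the equation on $L^2$. Let $p_-$ be
the infimum of the $q\in[1,2]$ for which they are uniformly bounded on $L^q$.
(Zato\'n \cite{Z} proved that $p_-<2$; we do not need this.) Set
\[
d(p,r):=n\Big(\frac1p-\frac1r\Big)_+,\qquad
\frac1{r_\theta}:=\frac{1-\theta}{p_-}+\frac\theta2 .
\]
We call $(s,p)\in\R\times(0,\infty]$ \emph{admissible} if
\begin{equation}\label{e:adm}
s+\theta\kappa>d(p,r_\theta)\quad\text{for some }\theta\in[0,1],
\end{equation}
and \emph{strongly admissible} if one can take $\theta=0$. The first condition
implies $s+1>d(p,1)$, and the second implies $s>d(p,1)$.

\begin{theorem}[Well-posedness]\label{t:wp}
Let $(s,p)$ be admissible and $F\in T^p_{s/2}$. Let $u_0\in\dot H^{s,p}$ if
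$s<1$, and let $u_0$ be constant if $s\ge1$. Let $f=0$, or let
$f\in T^{p_1}_{(s_1-1)/2}$, where $(s_1,p_1)$ is strongly admissible,
$s_1\ge s$ and $s_1-n/p_1=s-n/p$. Then \eqref{e:CP} has exactly one global
weak solution with $\nabla u\in T^p_{s/2}$. It lies in $C([0,\infty);\cS')$,
and
\[
\|\nabla u\|_{T^p_{s/2}}\lesssim\|u_0\|_{\dot H^{s,p}}+\|F\|_{T^p_{s/2}}
+\|f\|_{T^{p_1}_{(s_1-1)/2}}.
\]
If $u_0=0$, the right-hand side also controls $\|u\|_{T^p_{(s+1)/2}}$.
\end{theorem}

For $s<1$, write $\cE_A(g)$ for the solution with $u_0=g$ and no source. We
shall see that $\cE_A(g)(t)=\Gamma(t,0)g$ when $g$ also lies in $L^2$.

\begin{theorem}[Representation]\label{t:rep}
Let $(s,p)$ be admissible, and let $u$ be a global weak solution of
$\partial_tu=\Div(A\nabla u)$ with $\nabla u\in T^p_{s/2}$. Then $u(t)$ has a
limit $u_0$ in $\cS'$ as $t\to0$.
\begin{enumerate}[label=\normalfont(\roman*)]
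\item If $s-1\ge d(p,1)$, then $u$ is constant.
\item If $s<1$, then $u_0=g+c$ and $u=\cE_A(g)+c$ for some $g\in\dot H^{s,p}$
and $c\in\C$, and $\|\nabla u\|_{T^p_{s/2}}\eqsim\|g\|_{\dot H^{s,p}}$.
\end{enumerate}
\end{theorem}

These two statements contain all the theorems of \cite[\S1.1]{H}. There the
parameter is $\beta=(s-1)/2$, and it is bounded below by an unspecified number
$\beta_A\in[-1,-1/2)$ that depends on $n$ and the ellipticity. We can take
\[
\boxed{\ \beta_A=-\tfrac12(1+\kappa).\ }
\]
Indeed, with this value the range of \cite{H} consists of three parts.
\begin{itemize}
\item $s>0$ and $1/p<1/p_-+s/n$. These are exactly the strongly admissible
pairs. They also form the range of \cite{H} for the source $f$.
\item $s=0$ and $p_-<p\le\infty$. Here \eqref{e:adm} holds for small
$\theta>0$.
\item $-\kappa<s<0$ and $r_{\theta_0}<p<2/\theta_0$, where
$\theta_0=-s/\kappa$. Here \eqref{e:adm} holds for $\theta$ slightly larger
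than $\theta_0$.
\end{itemize}
The upper bound on $p$ in the last part is thus unnecessary. Improved ranges
are also reported in \cite{AHLR}, and we claim no priority for the additional
exponents.

Several ideas below are borrowed. Estimating $u$ through the gradient of a
backward solution is done in \cite{AP,H}. The identity \eqref{e:hom} is the
homotopy identity of \cite{AMP}. Subtracting the heat extension, and the
statements of Section~\ref{s:hc}, come from \cite{AH2}; we give direct proofs.
Lemma~\ref{l:sum} is a variant of the almost diagonal estimate of Frazier and
Jawerth \cite{FJ}, and domination by averages of Hardy type is also the theme
of \cite{AHLR}. The monotonicity formula is an analogue in time of hole
filling \cite{W}. Decay of $E$ with an unspecified exponent is in line with
the known higher integrability of gradients, see \cite{ABES}, but we know of
no reference for the formula itself.

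\subsection{Organization}
Section~\ref{s:spaces} sets up the function spaces. Section~\ref{s:facts}
proves the estimate for backward solutions. Section~\ref{s:ic} constructs
solutions with zero initial data, and Section~\ref{s:hc} deals with initial
data. Section~\ref{s:un} proves uniqueness and both theorems.
Section~\ref{s:besov} lists the changes needed for Besov spaces.

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\ip{\cdot}{\cdot}$ for
the $L^2$ pairing and $\cM$ for the Hardy--Littlewood maximal operator. For
$k\in\Z$, let $I_k:=(4^{k-1},4^k]$ and $\varphi_k:=2^{-kn}\varphi(2^{-k}\cdot)$.
Let $\cD_k$ be the set of dyadic cubes of side $2^k$, and let $Q_k(x)$ be the
one that contains $x$. Implicit constants may depend on $n$, $\Lambda_0$,
$\Lambda_1$, the exponents, and the uniform $L^q$ bound of the propagators for
one fixed $q$.

\section{Function spaces}\label{s:spaces}

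\subsection{Dyadic averages}
Fix $0<p\le\infty$. For a sequence $a=(a_k)_{k\in\Z}$ of non-negative
functions on $\R^n$, set
\[
\tn a_p:=\Big\|\Big(\sum_ka_k^2\Big)^{1/2}\Big\|_p\quad(p<\infty),\qquad
\tn a_\infty:=\sup_{l\in\Z,\,P\in\cD_l}
\Big(\fint_P\sum_{k\le l}a_k^2\Big)^{1/2}.
\]
We call $a$ \emph{adapted} if each $a_k$ is constant on the cubes of $\cD_k$.
In that case $\|a_k\|_p\le\tn a_p$.

Fix $N>2n/\min\{p,1\}$ and let $\omega(x):=(1+|x|)^{-N}$. For $1\le r\le2$
define
\[
M_{j,r}a_k:=(\omega_j*a_k^r)^{1/r}.
\]
The values of this function at points within distance $C2^j$ of each other are
comparable. If $a$ is adapted, then $a_j\lesssim M_{j,r}a_j$ and
\begin{equation}\label{e:single}
M_{j,r}a_k\lesssim2^{-jn/p}\,2^{(j-k)d(p,r)}\|a_k\|_p\qquad(k\le j).
\end{equation}
For $p\ge r$ this is Jensen's inequality. For $p<r$ it follows from
$\|a_k\|_r\le2^{-kd(p,r)}\|a_k\|_p$, which is the inclusion
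$\ell^p\subset\ell^r$.

\begin{lemma}[Summation]\label{l:sum}
Let $1\le r\le2$, $\epsilon>d(p,r)$ and $\epsilon'>0$. If $a$ is adapted and
\[
b_j:=\sum_{k\le j}2^{-\epsilon(j-k)}M_{j,r}a_k
+\sum_{k>j}2^{-\epsilon'(k-j)}M_{k,r}a_k,
\]
then $\tn b_p\lesssim\tn a_p$.
\end{lemma}

\begin{proof}
Let $p<\infty$. Take $\rho<\min\{p,r\}$ so close to this minimum that
$d(\rho,r)<\epsilon$ and $N\rho/r>n$. For $k\le j$, the function
$\omega_j(x-\cdot)$ is comparable to a constant on each cube of $\cD_k$.
Summing over these cubes and using $\ell^\rho\subset\ell^r$, we get
\begin{equation}\label{e:max}
M_{j,r}a_k\lesssim
2^{(j-k)d(\rho,r)}\big((\omega^{\rho/r})_j*a_k^\rho\big)^{1/\rho}
\lesssim2^{(j-k)d(\rho,r)}\cM(a_k^\rho)^{1/\rho}.
\end{equation}
Hence $b_j\lesssim\sum_k2^{-\delta|j-k|}\cM(a_k^\rho)^{1/\rho}$ for some
$\delta>0$. We conclude by Young's inequality on $\ell^2$ and the boundedness
of $\cM$ on $L^{p/\rho}(\ell^{2/\rho})$, which is the Fefferman--Stein
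inequality \cite{FS}.

Let $p=\infty$ and $\delta=\min\{\epsilon,\epsilon'\}$. By Jensen's
inequality,
\[
b_j^2\lesssim\sum_k2^{-\delta|j-k|}\,\omega_{\max\{j,k\}}*a_k^2 .
\]
Sum over $j\le l$ and integrate over $P\in\cD_l$. The terms with $k>l$
contribute at most $C|P|\,\tn a_\infty^2$, because $a_k\le\tn a_\infty$. The
others contribute at most
\[
C\int\big(1+2^{-l}\dist(y,P)\big)^{n-N}\sum_{k\le l}a_k(y)^2\,dy
\lesssim|P|\,\tn a_\infty^2,
\]
as one sees by splitting $\R^n$ into the cubes of $\cD_l$ and using $N>2n$.
\end{proof}

\subsection{Tent spaces}
The space $T^p_{s/2}$ is defined by the quasi-norm
\[
\Big\|x\mapsto\Big(\int_0^\infty\fint_{B(x,\sqrt t)}t^{-s}|G|^2\Big)^{1/2}
\Big\|_p\quad(p<\infty),\qquad
\sup_{x,R}\Big(\int_0^{R^2}\fint_{B(x,R)}t^{-s}|G|^2\Big)^{1/2}
\quad(p=\infty).
\]
We work with its usual dyadic form:
\begin{equation}\label{e:dyadic}
\|G\|_{T^p_{s/2}}\eqsim\tn{(2^{-ks}W_kG)_k}_p,\qquad
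W_kG(x):=\Big(\int_{I_k}\fint_{Q_k(x)}|G|^2\Big)^{1/2}.
\end{equation}
For $p=\infty$ this is a comparison of balls and cubes. For $p<\infty$, note
that $B(x,\sqrt t)\subset3Q_k(x)\subset B(x,4\sqrt{nt})$ when $t\in I_k$.
Lemma~\ref{l:sum} then gives ``$\lesssim$''. The converse holds because
enlarging the balls by a fixed factor gives an equivalent quasi-norm
\cite[Proposition~4]{CMS}.

For $\varphi\in\cS$, the Cauchy--Schwarz inequality on each $I_k\times Q$,
$Q\in\cD_k$, gives
\begin{equation}\label{e:test}
\int_{I_k}|\varphi_j|*|G(t)|\,dt\lesssim2^kM_{j,1}W_kG\qquad(k\le j),
\end{equation}
with a constant controlled by a Schwartz semi-norm of $\varphi$.

Finally, we recall from \cite[Theorem~2.19]{A} that
\begin{equation}\label{e:emb}
T^{p_1}_{s_1/2}\hookrightarrow T^p_{s/2}\quad\text{if }s_1\ge s
\text{ and }s_1-n/p_1=s-n/p.
\end{equation}
This serves only to let $f$ have its own exponents in Theorem~\ref{t:wp}.

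\subsection{Homogeneous Hardy--Sobolev spaces}
Let $\psi\in C_c^\infty(\R^n\setminus\{0\})$ satisfy $\sum_k\psi(2^k\xi)=1$
for $\xi\ne0$, and let $\Delta_k$ be the Fourier multiplier with symbol
$\psi(2^k\xi)$. Thus $\Delta_k$ acts at length scale $2^k$. For $g\in\cS'$ put
\[
\|g\|_{\dot H^{s,p}}:=\tn{(2^{-ks}|\Delta_kg|)_k}_p .
\]
This is the quasi-norm of $\dot F^s_{p,2}$, see \cite[Ch.~5]{T}, and
\cite[\S5]{FJ} for $p=\infty$. Let $s<1$. If the quasi-norm is finite, then
$\sum_k\Delta_kg$ converges in $\cS'$ when $s<n/p$, and in $\cS'/\C$
otherwise. As in \cite{H}, $\dot H^{s,p}$ consists of those $g$ that equal
this sum. For them, $\nabla g=\sum_k\Delta_k\nabla g$ in $\cS'$. We also have
\begin{equation}\label{e:peetre}
\tn a_p\lesssim\|g\|_{\dot H^{s,p}}\quad\text{for}\quad
a_k(x):=2^{-ks}\Big(\fint_{Q_k(x)}|\Delta_kg|^2\Big)^{1/2}.
\end{equation}
For $p=\infty$ the two sides are equal. For $p<\infty$, use Peetre's
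inequality \cite[\S1.3.1]{T},
$\sup_{Q_k(x)}|\Delta_kg|\lesssim\cM(|\Delta_kg|^\rho)(x)^{1/\rho}$ for any
$\rho>0$, and then \cite{FS}.

\section{Basic facts of weak solutions}\label{s:facts}

Let $f,F\in L^2_\loc(\R^{1+n}_+)$. A \emph{global weak solution} is a function
$u\in L^2_\loc((0,\infty);W^{1,2}_\loc)$ that satisfies the equation in
\eqref{e:CP} in the sense of distributions.

We use two facts from Lions' theory \cite[Ch.~XVIII]{DL}. First, functions in
$L^2(a,b;W^{1,2})$ with time derivative in $L^2(a,b;W^{-1,2})$ belong to
$C([a,b];L^2)$, and their inner products obey the product rule. In particular,
global weak solutions lie in $C((0,\infty);L^2_\loc)$. Second, for square
integrable initial data and sources, the Cauchy problem has a unique solution
in this class on every bounded time interval. We call it the \emph{energy
solution}.

\subsection{Energy inequality and traces}
Let $\chi(x)$ be real, Lipschitz and compactly supported. Testing against
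$\chi^2u$ gives
\begin{equation}\label{e:energy}
\|\chi u(b)\|_2^2+\Lambda_0\int_a^b\|\chi\nabla u\|_2^2\le\|\chi u(a)\|_2^2
+C\int_a^b\big(\|u\nabla\chi\|_2^2+\|\chi F\|_2^2
+\|\chi f\|_2\|\chi u\|_2\big).
\end{equation}
For energy solutions, any bounded Lipschitz $\chi$ is allowed. A cut-off for
$Q\in\cD_j$ yields Caccioppoli's inequality
\begin{equation}\label{e:cacc}
\int_{I_j}\int_Q|\nabla u|^2\lesssim\int_{3Q}|u(4^{j-1})|^2
+\int_{I_j}\int_{3Q}\big(4^{-j}|u|^2+|F|^2+4^j|f|^2\big).
\end{equation}
Both inequalities hold for the backward equation with time reversed.

If $\nabla u\in T^p_{s/2}$, then each $W_k\nabla u$ is bounded. By Poincar\'e's
inequality, $u$ and $\nabla u$ then have \emph{polynomial growth}: for
$0<a<b<\infty$, their norms in $L^2((a,b)\times B(0,R))$ grow at most like a
power of $R$.

\begin{lemma}[Trace]\label{l:trace}
Let $s+1>d(p,1)$. Let $u$ be a global weak solution with
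$\nabla u,F\in T^p_{s/2}$ and $f\in T^p_{(s-1)/2}$, where $f=0$ unless
$s>d(p,1)$. Then $u\in C([0,\infty);\cS')$ and, with $u_0:=u(0)$,
\begin{equation}\label{e:int}
u(t)=u_0+\int_0^t\big(f+\Div(A\nabla u+F)\big)\quad\text{in }\cS'.
\end{equation}
Moreover, there is $\delta>0$ such that
$|\ip{u(t)-u_0}{\varphi}|\le Ct^\delta$ for $t\le1$ and $\varphi\in\cS$, where
$C$ depends on $\varphi$ and on bounds for the norms of $\nabla u$, $F$, $f$.
\end{lemma}

\begin{proof}
For $G\in T^p_{s/2}$ and $k\le0$, \eqref{e:test} and \eqref{e:single} give
\[
\int_{I_k}\int|G||\varphi|\lesssim2^{k(s+1-d(p,1))}\|G\|_{T^p_{s/2}},
\]
and the integral is also finite for $k>0$. Apply this to $A\nabla u+F$ and,
with $s-1$ in place of $s$, to $f$. The integral in \eqref{e:int} therefore
converges in $\cS'$, is continuous in $t$ and obeys the stated bound. By the
equation, its difference with $u(t)$ is a distribution independent of $t$.
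This distribution is tempered, since $u(t)$ is tempered for a.e.\ $t$ by
polynomial growth.
\end{proof}

\subsection{Propagators}
By definition, $\Gamma(t,\tau)g$ is the value at time $t$ of the energy
solution without source that equals $g$ at time $\tau$. Given $t>0$ and
$h\in L^2$, let $v$ be the energy solution of the backward problem
\begin{equation}\label{e:back}
-\partial_\tau v=\Div(A^*\nabla v)\quad(0<\tau<t),\qquad v(t)=h.
\end{equation}
We extend $v$ by zero for $\tau>t$. For an energy solution $u$, the product
rule gives
\begin{equation}\label{e:green}
\ip{u(t)}h=\ip{u(\tau)}{v(\tau)}
+\int_\tau^t\big(\ip fv-\ip F{\nabla v}\big).
\end{equation}
In particular, $v(\tau)=\Gamma(t,\tau)^*h$.

\begin{lemma}[Monotonicity]\label{l:mono}
Let $E(\tau):=\int_0^\tau\|\nabla v\|_2^2$. Then $\tau^{-\kappa}E(\tau)$ is
non-decreasing on $(0,t]$.
\end{lemma}

\begin{proof}
For a.e.\ $\tau$, the function $g:=v(\tau)$ lies in $W^{1,2}$ and
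$E'(\tau)=\|\nabla g\|_2^2$. Test \eqref{e:back} on $(0,\tau)$ against $v-g$,
which vanishes at time $\tau$:
\[
\tfrac12\|v(0)-g\|_2^2+\Re\int_0^\tau\ip{A^*\nabla v}{\nabla v}
=\Re\int_0^\tau\ip{A^*\nabla v}{\nabla g}.
\]
Hence $\Lambda_0E(\tau)\le\Lambda_1E(\tau)^{1/2}(\tau E'(\tau))^{1/2}$, that
is, $\kappa E(\tau)\le\tau E'(\tau)$. Since $E$ is absolutely continuous, the
claim follows.
\end{proof}

The next estimate is the only place where admissibility is used beyond the
inequalities $s+1>d(p,1)$ and $s>d(p,1)$.

\begin{prop}[Backward estimate]\label{p:key}
Let $(s,p)$ be admissible. There are $\mu\in[0,1]$, $r\in[1,2]$ and $\eta>0$
with
\begin{equation}\label{e:gap}
s+\mu>d(p,r)
\end{equation}
such that the following holds. If $1/4\le t\le1$, and if $h$ is supported in
$[0,1)^n$ with $\|h\|_2=1$, then
\begin{equation}\label{e:key}
\|e^{\eta|x|}W_k\nabla v\|_{r'}\lesssim2^{k\mu},\qquad
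\|e^{\eta|x|}W_kv\|_{r'}\lesssim2^k\qquad(k\le0).
\end{equation}
If $(s,p)$ is strongly admissible, one can take $\mu=0$.
\end{prop}

\begin{proof}
We prove three bounds and multiply them.

\emph{Decay in space.} We use exponential weights as in \cite{D}. Apply
\eqref{e:energy} to $v$ with $\chi=e^{\min\{|x|,R\}}$, for which
$|\nabla\chi|\le\chi$. Gronwall's lemma and $R\to\infty$ give
\begin{equation}\label{e:exp}
\sup_{\tau\le t}\|e^{|x|}v(\tau)\|_2^2+\int_0^t\|e^{|x|}\nabla v\|_2^2
\lesssim1.
\end{equation}
Therefore
\begin{equation}\label{e:a}
\|e^{|x|}W_k\nabla v\|_2\lesssim1,\qquad\|e^{|x|}W_kv\|_2\lesssim2^k.
\end{equation}

\emph{Decay in time.} By Lemma~\ref{l:mono} and $E(t)\lesssim1$,
\begin{equation}\label{e:b}
\|W_k\nabla v\|_2\le E(\min\{4^k,t\})^{1/2}\lesssim2^{k\kappa}.
\end{equation}

\emph{Higher integrability.} Let the propagators be uniformly bounded on
$L^q$, where $1\le q\le2$. We claim that
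\begin{equation}\label{e:c}
\|W_k\nabla v\|_{q'}\lesssim1,\qquad\|W_kv\|_{q'}\lesssim2^k.
\end{equation}
If $q=2$ or $k\ge-1$, this follows from \eqref{e:a} and
$\ell^2\subset\ell^{q'}$. Otherwise we follow Nash \cite{N}. Let
$g\in L^2\cap L^q$ with $\|g\|_q=1$, and set $w:=\Gamma(\cdot,\tau)g$ and
$y:=\|w\|_2^2$. The Gagliardo--Nirenberg inequality
\[
\|w\|_2^{1+\alpha}\lesssim\|\nabla w\|_2\|w\|_q^\alpha,\qquad
1/\alpha=d(q,2),
\]
gives $y'\le-2\Lambda_0\|\nabla w\|_2^2\le-cy^{1+\alpha}$. Thus
$y(t)\lesssim(t-\tau)^{-1/\alpha}$. By duality, $\|v(\tau)\|_{q'}\lesssim1$
for $\tau\le1/16$. Jensen's inequality now gives the second bound in
\eqref{e:c}. It also gives the first, because the backward form of
\eqref{e:cacc} reads
\[
W_k\nabla v(x)^2\lesssim\fint_{3Q_k(x)}|v(4^k)|^2
+\fint_{I_k}\fint_{3Q_k(x)}|v|^2 .
\]

\emph{Conclusion.} Take $\theta$ as in \eqref{e:adm}, with $\theta=0$ in the
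strongly admissible case. By continuity we may assume $\theta<1$. For
$0<\eta<1-\theta$ put
\[
\mu:=\theta\kappa,\qquad
\frac1r:=\frac{\eta+\theta}2+\frac{1-\theta-\eta}q .
\]
Then \eqref{e:gap} holds if $\eta$ is small and $q$ is close to $p_-$.
H\"older's inequality gives
\[
\|e^{\eta|x|}V\|_{r'}\le
\|e^{|x|}V\|_2^{\eta}\,\|V\|_2^{\theta}\,\|V\|_{q'}^{1-\theta-\eta}.
\]
Take $V=W_k\nabla v$ and $V=W_kv$, and insert \eqref{e:a}--\eqref{e:c}.
\end{proof}

From now on, $\mu$, $r$, $\eta$ are the numbers given by
Proposition~\ref{p:key}, with $\mu=0$ in the strongly admissible case. Its
constants do not change under translations in $x$ and parabolic dilations of
$A$, since these preserve the ellipticity and the $L^q$ bound.

\section{Inhomogeneous Cauchy problem and Lions' equation}\label{s:ic}

This section treats both source terms at once.

\begin{theorem}\label{t:ic}
Let $(s,p)$ be admissible, $F\in T^p_{s/2}$ and $f\in T^p_{(s-1)/2}$, with
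$f=0$ unless $(s,p)$ is strongly admissible. Then \eqref{e:CP} with $u_0=0$
has a global weak solution $u\in C([0,\infty);\cS')$ such that
\[
\|u\|_{T^p_{(s+1)/2}}+\|\nabla u\|_{T^p_{s/2}}
\lesssim\|F\|_{T^p_{s/2}}+\|f\|_{T^p_{(s-1)/2}}.
\]
If $f=0$ and $F$ also lies in $L^2(\R^{1+n}_+)$, then $u$ is the energy
solution.
\end{theorem}

\begin{proof}
Define
\[
B_j=B_j[f,F]:=\sum_{k\le j}
\big(2^{-(j-k)\mu}M_{j,r}W_kF+2^kM_{j,r}W_kf\big).
\]
Since $\mu=0$ when $f\ne0$, we have
\[
2^{-js}B_j=\sum_{k\le j}2^{-(j-k)(s+\mu)}
\big(M_{j,r}(2^{-ks}W_kF)+M_{j,r}(2^{-k(s-1)}W_kf)\big).
\]
By \eqref{e:gap} and \eqref{e:single}, $B_j$ is finite everywhere. By
Lemma~\ref{l:sum},
\begin{equation}\label{e:B}
\tn{(2^{-js}B_j)_j}_p\lesssim\|F\|_{T^p_{s/2}}+\|f\|_{T^p_{(s-1)/2}}.
\end{equation}

Suppose first that $f$ and $F$ have compact support in $\R^{1+n}_+$, and let
$u$ be the energy solution. We claim that
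\begin{equation}\label{e:point}
\sup_{4^{j-1}\le t\le4^j}\Big(\fint_{Q_j(x)}|u(t)|^2\Big)^{1/2}
+W_j\nabla u(x)\lesssim B_j(x).
\end{equation}
For the first term, rescale and translate so that $j=0$ and
$Q_0(x)=[0,1)^n$. With $h$ as in Proposition~\ref{p:key}, \eqref{e:green} and
\eqref{e:key} give
\begin{align*}
|\ip{u(t)}h|&\le\sum_{k\le0}\int\big(W_kF\,W_k\nabla v+W_kf\,W_kv\big)\\
&\lesssim\sum_{k\le0}\big(2^{k\mu}\|e^{-\eta|\cdot|}W_kF\|_r
+2^k\|e^{-\eta|\cdot|}W_kf\|_r\big)\lesssim B_0(x).
\end{align*}
Now take the supremum over $h$. The bound for $W_j\nabla u$ follows from
\eqref{e:cacc}, because $B_j$ dominates $W_jF+2^jW_jf$ and has comparable
values on neighbouring cubes.

In general, let $f^m$, $F^m$ be the truncations of $f$, $F$ to an exhaustion
of $\R^{1+n}_+$ by compact sets, and let $u^m$ be the energy solutions. For
$m'>m$, \eqref{e:point} holds for $u^m-u^{m'}$ with right-hand side
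$B_j[f-f^m,F-F^m]$. This tends to $0$ pointwise by dominated convergence. So
$u^m$ and $\nabla u^m$ converge in $C((0,\infty);L^2_\loc)$ and
$L^2_\loc(\R^{1+n}_+)$ respectively. The limit $u$ is a global weak solution
and satisfies \eqref{e:point}. In particular
$2^{-j}W_ju+W_j\nabla u\lesssim B_j$, and \eqref{e:B} gives the estimate.

The same estimate holds uniformly for the $u^m$, which have trace zero. By
Lemma~\ref{l:trace}, $|\ip{u^m(t)}\varphi|\le Ct^\delta$ for $t\le1$ and
$\varphi\in C_c^\infty$, uniformly in $m$. Hence $u$ has trace zero, and
$u\in C([0,\infty);\cS')$ by the same lemma. Finally, if $f=0$ and
$F\in L^2$, then $u^m$ converges to the energy solution by \eqref{e:energy}
with $\chi=1$.
\end{proof}

\section{Homogeneous Cauchy problem}\label{s:hc}

Initial data are handled by two more applications of Lemma~\ref{l:sum}, one
for extensions and one for traces.

\begin{lemma}[Heat extension]\label{l:heat}
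Let $s<1$ and $g\in\dot H^{s,p}$. Then $U(t):=e^{t\Delta}g$ satisfies
$\|\nabla U\|_{T^p_{s/2}}\lesssim\|g\|_{\dot H^{s,p}}$.
\end{lemma}

\begin{proof}
Let $\tilde\psi\in C_c^\infty(\R^n\setminus\{0\})$ equal $1$ on the support of
$\psi$. For $t\in I_j$ we have $\nabla U(t)=\sum_kK_{t,k}*\Delta_kg$, where
$K_{t,k}$ has Fourier transform $i\xi e^{-t|\xi|^2}\tilde\psi(2^k\xi)$. On the
support of $\tilde\psi$, every derivative of $e^{-4^{-k}t|\xi|^2}$ is
$O(2^{-L(j-k)_+})$ for every $L$. Also $\omega_k\le2^{(j-k)n}\omega_j$ for
$k\le j$. Hence, for every $L$,
\[
|K_{t,k}|\lesssim2^{-k}\,2^{-L(j-k)_+}\,\omega_{\max\{j,k\}}.
\]
With $a$ as in \eqref{e:peetre}, this gives
\[
2^{-js}W_j\nabla U\lesssim
\sum_k2^{(j-k)(1-s)-L(j-k)_+}M_{\max\{j,k\},1}a_k .
\]
Take $L$ large and apply Lemma~\ref{l:sum} with $\epsilon'=1-s$.
\end{proof}

\begin{prop}[Regularity of the trace]\label{p:trace}
Let $s+1>d(p,1)$. Let $u$ be a global weak solution without source, with
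$\nabla u\in T^p_{s/2}$ and trace $u_0$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $s-1\ge d(p,1)$, then $u_0$ is constant.
\item If $s<1$, then $u_0=g+c$ with $c\in\C$, $g\in\dot H^{s,p}$ and
$\|g\|_{\dot H^{s,p}}\lesssim\|\nabla u\|_{T^p_{s/2}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a_k:=2^{-ks}W_k\nabla u$, and let $\varphi\in\cS$.

(i) For $k\le0$, \eqref{e:test} gives
$\fint_{I_k}|\varphi*\nabla u(t)|\,dt\lesssim2^{k(s-1)}M_{0,1}a_k$. We claim
that this tends to $0$ as $k\to-\infty$. If $p<\infty$, use \eqref{e:single}
and $\|a_k\|_p\to0$, which holds by dominated convergence. If $p=\infty$, use
$\sum_{k\le0}(M_{0,1}a_k)^2\lesssim\omega_0*\sum_{k\le0}a_k^2<\infty$. Thus
$\varphi*\nabla u_0=0$ for every $\varphi$.

(ii) By \eqref{e:int},
\[
\varphi_k*\nabla u_0=\varphi_k*\nabla u(t)
-\int_0^t\nabla\Div(\varphi_k*A\nabla u).
\]
Average over $t\in I_k$, put the derivatives on $\varphi_k$ and use
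\eqref{e:test}. This gives
\begin{equation}\label{e:tr}
|\varphi_k*\nabla u_0|\lesssim4^{-k}\sum_{i\le k}2^iM_{k,1}W_i\nabla u
=2^{k(s-1)}\sum_{i\le k}2^{-(k-i)(s+1)}M_{k,1}a_i .
\end{equation}
Let $\varphi^m$ have Fourier transform $-i\xi_m|\xi|^{-2}\psi(\xi)$. Then
$\Delta_ku_0=2^k\sum_{m=1}^n\varphi^m_k*\partial_mu_0$. So \eqref{e:tr} and
Lemma~\ref{l:sum} yield
$\|u_0\|_{\dot H^{s,p}}\lesssim\|\nabla u\|_{T^p_{s/2}}$. Let
$g\in\dot H^{s,p}$ be the sum of the series $\sum_k\Delta_ku_0$.

It remains to see that $u_0-g$ is constant. By \eqref{e:single}, the
right-hand side of \eqref{e:tr} is $O(2^{k(s-1-n/p)})$, so it tends to $0$
uniformly as $k\to+\infty$. If
$\hat\varphi=1-\sum_{i<0}\psi(2^i\cdot)$, the left-hand side is
$|\nabla u_0-\sum_{i<k}\Delta_i\nabla u_0|$. Hence
$\nabla u_0=\sum_i\Delta_i\nabla u_0=\nabla g$.
\end{proof}

\section{Uniqueness and representation}\label{s:un}

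\begin{theorem}[Uniqueness]\label{t:un}
Let $(s,p)$ be admissible. A global weak solution without source, with
$\nabla u\in T^p_{s/2}$ and trace zero, vanishes identically.
\end{theorem}

\subsection{Proof of Theorem \ref{t:un}}
By scaling and translation, it suffices to show that $\ip{u(t)}h=0$ for $t$
and $h$ as in Proposition~\ref{p:key}. Let $\chi_R=\chi(\cdot/R)$, where
$\chi\in C_c^\infty$ is real and equals $1$ near $0$. The product rule gives
\[
\ip{u(t)}{\chi_Rh}-\ip{u(\tau)}{\chi_Rv(\tau)}
=\int_\tau^t\big(\ip{u\nabla\chi_R}{A^*\nabla v}
-\ip{A\nabla u}{v\nabla\chi_R}\big).
\]
Let $R\to\infty$. By polynomial growth and \eqref{e:exp},
\begin{equation}\label{e:hom}
\ip{u(t)}h=\ip{u(\tau)}{v(\tau)}\quad\text{for a.e. }\tau\in(0,t).
\end{equation}

Fix $k\le-2$. Let $S$ be convolution with $\phi_k$, where
$\phi\in C_c^\infty(B(0,1))$ is real and even with integral $1$. Set
$\tilde S:=2S-S^2$, so that $1=(1-S)^2+\tilde S$. At a.e.\ time $\tau$,
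\begin{equation}\label{e:split}
\ip uv=\ip{u-Su}{v-Sv}+\ip u{\tilde Sv}.
\end{equation}
We average both terms over $\tau\in I_k$ and compare them with
\[
V_k(x):=\Big(\int_{I_k}\fint_{5Q_k(x)}|\nabla v|^2\Big)^{1/2}.
\]

For the first term, use
$\|w-Sw\|_{L^2(Q)}\lesssim2^k\|\nabla w\|_{L^2(3Q)}$ for $Q\in\cD_k$, with
$w=u(\tau)$ and $w=v(\tau)$. This gives
\[
\fint_{I_k}|\ip{u-Su}{v-Sv}|\lesssim\sum_{Q\in\cD_k}
\|\nabla u\|_{L^2(I_k\times3Q)}\|\nabla v\|_{L^2(I_k\times3Q)}
\lesssim\int V_k\,W_k\nabla u .
\]
For the second term, $\tilde Sv(\tau)\in\cS$ by \eqref{e:exp}. So
\eqref{e:int} with $u_0=0$ gives
\[
\ip{u(\tau)}{\tilde Sv(\tau)}
=-\int_0^\tau\ip{(A\nabla u)(\tau')}{\tilde S\nabla v(\tau)}\,d\tau'.
\]
Since $\fint_{I_k}|\tilde S\nabla v(\tau)|\,d\tau\lesssim2^{-k}V_k$ pointwise,
\[
\fint_{I_k}|\ip u{\tilde Sv}|\lesssim
\sum_{i\le k}2^{i-k}\int V_k\,W_i\nabla u .
\]

The function $V_k$ is bounded by a sum of $5^n$ translates of $W_k\nabla v$,
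so it obeys the first bound in \eqref{e:key}. Write $d=d(p,r)$. From
\eqref{e:hom}, \eqref{e:split}, H\"older's inequality and \eqref{e:single} we
obtain
\[
|\ip{u(t)}h|\lesssim2^{k\mu}\sum_{i\le k}2^{i-k}(M_{0,r}W_i\nabla u)(0)
\lesssim2^{k\mu}\sum_{i\le k}2^{i-k}2^{i(s-d)}\lesssim2^{k(s+\mu-d)}.
\]
The sum converges because $s+1-d\ge s+\mu-d>0$, by \eqref{e:gap}. Let
$k\to-\infty$. \qed

\subsection{Proof of Theorem \ref{t:wp}}
Uniqueness is Theorem~\ref{t:un}. For existence, let $U(t)=e^{t\Delta}u_0$.
Then $U\in C([0,\infty);\cS')$ and
$\|\nabla U\|_{T^p_{s/2}}\lesssim\|u_0\|_{\dot H^{s,p}}$, by
Lemma~\ref{l:heat} if $s<1$ and trivially if $u_0$ is constant. Apply
Theorem~\ref{t:ic} twice. With exponents $(s,p)$, it gives a solution $u^1$
for the source $\Div(F+(A-\mathrm{Id})\nabla U)$. With exponents $(s_1,p_1)$,
it gives a solution $u^2$ for the source $f$. Then $u=U+u^1+u^2$ solves
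\eqref{e:CP}, and the estimates follow from Theorem~\ref{t:ic} and
\eqref{e:emb}.

If there is no source and $u_0$ also lies in $L^2$, then $\nabla U\in L^2$. So
$u^1$ is an energy solution, and $u(t)=\Gamma(t,0)u_0$. \qed

\subsection{Proof of Theorem \ref{t:rep}}
The trace exists by Lemma~\ref{l:trace} and is described by
Proposition~\ref{p:trace}. Apply Theorem~\ref{t:un} to $u-u_0$ in case (i),
and to $u-\cE_A(g)-c$ in case (ii). The two halves of the norm equivalence are
Proposition~\ref{p:trace} and Theorem~\ref{t:wp}. \qed

\section{Results for homogeneous Besov spaces}\label{s:besov}

Replace $\tn a_p$ by $\|(\|a_k\|_p)_k\|_{\ell^p}$. Then \eqref{e:dyadic}
describes the space $Z^p_{s/2}$ of \cite[\S8]{H}, and $\dot H^{s,p}$ becomes
$\dot B^s_{p,p}$.

\begin{theorem}
Theorems~\ref{t:wp} and~\ref{t:rep} hold with $Z$-spaces and Besov spaces in
place of tent spaces and Hardy--Sobolev spaces, with one change. For
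$(s,p)=(1,\infty)$, the initial data and traces are the Lipschitz functions,
with semi-norm $\|\nabla u_0\|_\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:sum} now follows from \eqref{e:max}, the scalar maximal theorem
and the boundedness on $\ell^p$ of convolution with $2^{-\delta|k|}$; for
$p=\infty$ it is immediate. The scalar maximal theorem also gives
\eqref{e:peetre}. The embedding \eqref{e:emb} follows from
$\|a_k\|_p\le2^{-kd(p_1,p)}\|a_k\|_{p_1}$ and $\ell^{p_1}\subset\ell^p$.

The only other step that depends on the norm is
Proposition~\ref{p:trace}(i). It is unchanged if $p<\infty$. If $p=\infty$ and
$s>1$, the factor $2^{k(s-1)}$ gives the limit. For $(s,p)=(1,\infty)$,
\eqref{e:tr} bounds $\varphi_k*\nabla u_0$ uniformly in $k$, so
$\nabla u_0\in L^\infty$. Conversely, the bound
$|\nabla e^{t\Delta}u_0|\le\|\nabla u_0\|_\infty$ replaces Lemma~\ref{l:heat}.
\end{proof}

\end{document}
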